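\documentclass[10pt]{article}
\usepackage[total={6.7in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red, urlcolor=magenta]{hyperref}
\usepackage{titlesec}
\titleformat{\section}{\large\bfseries}{\thesection}{1em}{}
\titleformat{\subsection}{\normalsize\bfseries}{\thesubsection}{1em}{}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Cov}{\mathscr{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{definition}
\newtheorem{hyp}{Assumption}
\newtheorem{rem}{Remark}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{A short proof of the Wright--Fisher limit for stochastic neutral fractions}
\author{Claude}
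\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forien, Schertzer, Talyig\'as and Tourniaire showed that the neutral fractions of a structured
population near a stable equilibrium converge to a Wright--Fisher diffusion, and computed the
effective population size. We give a short self-contained proof of their theorem, under weaker
regularity assumptions. Allele frequencies are measured with an explicit weight, affine in the total
population, which makes their fast drift cubic in the distance to the equilibria. A single cubic
Lyapunov function then removes this drift and confines the process. Neither Katzenberger's theorem
nor any derivative of the deterministic flow is needed.
\end{abstract}

\section{Introduction and main result}

\subsection{Genetic drift in structured populations}

In a large population divided into classes, such as sites or life stages, ecology acts much faster
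than genetic drift. One therefore expects the frequencies of neutral alleles to behave as in an
unstructured Wright--Fisher model of some effective size $N_e$. Recall that the standard
Wright--Fisher diffusion with types in $[K]=\{1,\dots,K\}$ lives on the simplex
$\Delta=\{\theta\in[0,1]^K:\sum_k\theta^k=1\}$ and has generator
\[
\cL f(\theta)=\frac12\sum_{k,l\in[K]}\theta^k(\delta_{kl}-\theta^l)\,\partial_{kl}f(\theta).
\]
For colonies of fixed size, results of this kind go back to the strong-migration limit of
Nagylaki~\cite{Nagylaki} and to the two-time-scale theorems of Ethier and Nagylaki~\cite{EN}.
Tough~\cite{Tough} proved one for the Fleming--Viot particle system. Forien, Schertzer, Talyig\'as and
Tourniaire~\cite{FSTT} treated a general class of stochastic differential equations (SDEs) in which the
class sizes fluctuate and regulate one another. Their main theorem is the subject of this note.

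Two proofs are given in~\cite{FSTT}. Both construct the projection which sends a state to its limit
under the deterministic flow, show that it is three times differentiable, and derive identities for
its derivatives. The first then invokes Katzenberger's theorem on SDEs forced onto a
manifold~\cite{Katz}. The second replaces that theorem by an analysis of an initial phase of length
$\log N$, high-moment estimates on bounded time intervals, union bounds over $N$ such intervals, and a
comparison of two projections. More recently, Adeosun and Pfaffelhuber~\cite{AP} gave a short
martingale argument for Markov processes with a large drift. It takes an exactly conserved slow
variable and tightness as inputs, and yields convergence of the full state in measure, which is
weaker than what is required here.

The proof below uses no exact slow variable. It rests on one linear matrix equation and one Lyapunov
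inequality, and otherwise only on standard tools: linearised stability, the Perron--Frobenius theorem,
It\^o calculus and Kolmogorov's tightness criterion.

\subsection{Neutral fractions and assumptions}

Let $E$ be a finite set of classes. A state is a matrix $u=(u^1,\dots,u^K)\in\R^{E\times K}$, whose
column $u^k$ gives the abundance of allele $k$ in each class. For each $N$, let $U^N$ be a weak
solution of
\begin{equation}\label{eq:sde}
dU^{N,k}_t=F(V^N_t)U^{N,k}_t\,dt+\frac1{\sqrt N}\,\sigma(V^N_t,U^{N,k}_t)\,dW^k_t,
\qquad V^N_t=\sum_{j\in[K]}U^{N,j}_t,\qquad k\in[K],
\end{equation}
where $F$ and $\sigma$ take values in $\R^{E\times E}$ and $W^1,\dots,W^K$ are independent standard
Brownian motions in $\R^E$.

\begin{hyp}[Decomposability and regularity]\label{A:reg}
The map $F$ is of class $\mathcal C^2$, and the off-diagonal entries of $F(v)$ are non-negative when
$v$ has non-negative entries. There are linear maps $C(v):\R^E\to\R^{E\times E}$, depending
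continuously on $v\in\R^E$, such that
\begin{equation}\label{eq:C}
\sigma\sigma^*(v,p)=C(v)p
\end{equation}
at every pair $(v,p)=(V^N_t,U^{N,k}_t)$ visited by the solutions.
\end{hyp}

\begin{hyp}[Stable equilibrium]\label{A:eq}
The vector field $b(v)=F(v)v$ vanishes at some $\tilde h\in(0,\infty)^E$, and all eigenvalues of
$J=Db(\tilde h)$ have negative real part. We fix a neighbourhood $\cB$ of $\tilde h$ from which every
solution of $\dot v=b(v)$ converges to $\tilde h$.
\end{hyp}

\begin{hyp}[Irreducibility]\label{A:PF}
With $A=F(\tilde h)$, all entries of $e^{t_0A}$ are positive for some $t_0>0$.
\end{hyp}

Since $A\tilde h=0$, the Perron--Frobenius theorem provides a positive vector $h$, the reproductive
value, and constants $M,\gamma>0$ such that
\begin{equation}\label{eq:PF}
A^*h=0,\qquad \la h,\tilde h\ra=1,\qquad \|e^{tA}-P\|\le Me^{-\gamma t}\quad (t\geq0),
\qquad\text{where } Pp=\la h,p\ra\tilde h .
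\end{equation}
Set
\[
\Sigma^2=\la h,(C(\tilde h)\tilde h)\,h\ra .
\]
As in~\cite{FSTT}, time will be divided by $\Sigma^2$, so it is understood that $\Sigma^2>0$.

\begin{rem}
These assumptions follow from those of~\cite{FSTT}, where $F$ is $\mathcal C^3$, $\sigma$ is
$\mathcal C^1$ (so that $C$ is continuous), and weak uniqueness is imposed. The matrix
$C(\tilde h)\tilde h$ is denoted there by $aa^*(\tilde h)$. In that paper \eqref{eq:C} is written for
all $p\in\R^E$. Some restriction on $p$ must be intended, since otherwise $C(v)p$ and $-C(v)p$ would
both be positive semidefinite. Our formulation covers any such restriction, allows square-root
coefficients $\sigma$, and does not require $U^N$ to remain non-negative.
\end{rem}

\subsection{Main result}

Write $\theta\otimes\tilde h=(\theta^1\tilde h,\dots,\theta^K\tilde h)$ and
$\Gamma=\{\theta\otimes\tilde h:\theta\in\Delta\}$. The following statement is
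\cite[Theorem~1]{FSTT}. It identifies the effective population size as $N_e=N/\Sigma^2$.

\begin{thm}\label{thm:main}
Suppose that Assumptions~\ref{A:reg}--\ref{A:PF} hold, and that $U^N_0=U_0$ for all $N$, where $U_0$
has non-negative entries and $\sum_kU_0^k\in\cB$. Then the solution of
\begin{equation}\label{eq:ode}
\dot u^k_t=F(v_t)u^k_t,\qquad v_t=\sum_ju^j_t,\qquad u_0=U_0,
\end{equation}
converges as $t\to\infty$ to a point $\pi=\theta_0\otimes\tilde h$ of $\Gamma$. Moreover, for all
$0<\varepsilon<T$,
\[
\big(U^N_{Nt/\Sigma^2};\,t\in[\varepsilon,T]\big)\ \Longrightarrow\
\big(\theta_t\otimes\tilde h;\,t\in[\varepsilon,T]\big)
\]
for the uniform topology, where $(\theta_t)$ is the standard Wright--Fisher diffusion started from
$\theta_0$. In particular, the convergence holds in $D((0,T],\R^{E\times K})$.
\end{thm}

Let us explain the idea of the proof. Denote by $\rho$ the distance to $\Gamma$, which is typically of
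order $N^{-1/2}$. The obvious candidate for the frequency of allele $k$ is
$\la h,u^k\ra/\la h,v\ra$, with $v=\sum_ju^j$. Its drift under \eqref{eq:ode} is $O(\rho^2)$, which
just fails to be negligible over a time of order $N$. We replace $h$ by an affine function $g(v)$,
chosen so that the drift becomes $O(\rho^3)$. The time integral of $N\rho^3$ is precisely what a
Lyapunov function of order $\rho^3$ controls, and the same function keeps the process near $\Gamma$.

Several ingredients have earlier sources. The ratio weighted by $h$ is the analogue of Tough's tilted
empirical measure~\cite{Tough}. That the weight should depend on $v$ alone is the scalar-product form
found in~\cite{FSTT}, and our proof that \eqref{eq:ode} converges is a version of their Duhamel
argument. Adding a corrector to cancel a drift is the perturbed test function
method~\cite{Kurtz,PSV}. Parsons and Rogers~\cite{PR} compute the Hessian of Katzenberger's projection
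from a matrix equation similar to \eqref{eq:sylvester} below, and Lyapunov functions are already used
for confinement in~\cite{Katz}. What we add is the explicit corrected ratio and its pairing with a
single cubic estimate.

\subsection{Outline}

After fixing notation in Section~\ref{sec:notation}, we state three lemmas in
Section~\ref{sec:structure} and deduce Theorem~\ref{thm:main} from them. The lemmas are proved in
Sections~\ref{sec:freq}--\ref{sec:initial}.

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Notation}\label{sec:notation}

Norms are Euclidean. The letters $c$ and $M$ stand for positive constants that are independent of $N$
and of the state, and need not be the same at each occurrence. We regard
\[
v=\sum_ku^k,\qquad y=v-\tilde h,\qquad \rho=\operatorname{dist}(u,\Gamma)
\]
as functions of the state $u$. The set $\Gamma_\delta=\{\rho\le\delta\}$ is compact and convex, so a
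smooth function on $\Gamma_\delta$ that vanishes on $\Gamma$ is $O(\rho)$. A state is called
\emph{admissible} if all the matrices $C(v)u^k$ are positive semidefinite. By \eqref{eq:C}, $U^N$
only visits admissible states.

Let $\nabla_j$ be the gradient with respect to the column $u^j$. By It\^o's formula, the drift of
$f(U^N_{Nt})$ is $\cG_Nf(U^N_{Nt})$, where
\[
\cG_N=N\cA+\cD,\qquad
\cA f=\sum_j\la F(v)u^j,\nabla_jf\ra,\qquad
\cD f=\frac12\sum_j\operatorname{Tr}\big[(C(v)u^j)\,\nabla_j^2f\big].
\]
The covariation of $f_1(U^N_{Nt})$ and $f_2(U^N_{Nt})$ has density
\[
\Cov(f_1,f_2)=\sum_j\la\nabla_jf_1,(C(v)u^j)\,\nabla_jf_2\ra ,
\]
evaluated at $U^N_{Nt}$. Note that $\cA$ is differentiation along \eqref{eq:ode}, and that
$\cA v=b(v)$.

\subsection{Structure of the proof}\label{sec:structure}

The first two lemmas are deterministic, and hold for every sufficiently small $\delta>0$.

\begin{lem}[Corrected frequencies]\label{lem:freq}
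There is a smooth map $X:\Gamma_\delta\to\R^K$ such that $|\cA X^k|\le M\rho^3$ on $\Gamma_\delta$
and, at each point $\theta\otimes\tilde h$ of $\Gamma$,
\begin{equation}\label{eq:onGamma}
X=\theta,\qquad \cD X^k=0,\qquad \Cov(X^k,X^l)=\Sigma^2\theta^k(\delta_{kl}-\theta^l).
\end{equation}
\end{lem}

\begin{lem}[Stability]\label{lem:lyap}
There is a $\mathcal C^2$ function $\Lambda$ such that, at every admissible state of $\Gamma_\delta$
and for all $N$,
\[
c\rho^3\le\Lambda\le M\rho^3\qquad\text{and}\qquad \cG_N\Lambda\le-cN\rho^3+MN^{-1/2}.
\]
\end{lem}

\begin{lem}[Initial condition]\label{lem:initial}
The solution of \eqref{eq:ode} converges to some $\pi=\theta_0\otimes\tilde h\in\Gamma$, and there are
deterministic times $s_N=o(N)$ such that $U^N_{s_N}\to\pi$ in probability.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\eta_N\to0$ such that the event $\{\|U^N_{s_N}-\pi\|\le\eta_N\}$ has probability tending to
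one, and condition on this event. This changes the law of $U^N$ by $o(1)$ in total variation and does
not affect the equation after time $s_N$. Put $\bar U_t=U^N_{s_N+Nt}$ and $\rho_t=\rho(\bar U_t)$, and
fix $T>0$.

\medskip\noindent\textbf{Confinement.}
For $r\in(0,\delta]$, let $\tau_r=\inf\{t\ge0:\rho_t\ge r\}$. Once $\eta_N<r$, It\^o's formula for
$\Lambda(\bar U_{t\wedge\tau_r})$ and Lemma~\ref{lem:lyap} give
\[
c\,\Ee\big[\rho_{T\wedge\tau_r}^3\big]+c\,\Ee\int_0^{T\wedge\tau_r}N\rho_t^3\,dt
\ \le\ M\eta_N^3+MTN^{-1/2}\ \longrightarrow\ 0 .
\]
The first term is at least $cr^3\,\P(\tau_r\le T)$. As $r$ is arbitrary, we obtain, with
$\tau=\tau_\delta$,
\begin{equation}\label{eq:confined}
\sup_{t\le T}\rho_t\to0\ \text{ in probability},\qquad \P(\tau\le T)\to0,\qquad
\Ee\int_0^{T\wedge\tau}N\rho_t^3\,dt\to0 .
\end{equation}

\noindent\textbf{Convergence of the frequencies.}
Let $X^N_t=X(\bar U_{t\wedge\tau})$. These processes are uniformly bounded, and $X^N_0\to\theta_0$. The
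functions $\cD X^k$ and $\Cov(X^k,X^l)-\Sigma^2X^k(\delta_{kl}-X^l)$ are continuous on the compact set
$\Gamma_\delta$ and vanish on $\Gamma$, so they tend to zero uniformly as $\rho\to0$. Together with
$|\cA X^k|\le M\rho^3$, \eqref{eq:confined} and bounded convergence, this yields
\begin{equation}\label{eq:char}
\Ee\int_0^{T\wedge\tau}|\cG_NX^k(\bar U_t)|\,dt\to0,\qquad
\Ee\int_0^T\Big|\frac{d}{dt}[X^{N,k},X^{N,l}]_t-\Sigma^2X^{N,k}_t(\delta_{kl}-X^{N,l}_t)\Big|\,dt\to0 .
\end{equation}
Thus the finite variation part of $X^N$ tends to zero. Its martingale part has a bracket with bounded
density, so its increment over $[s,t]$ has fourth moment at most $M|t-s|^2$. By Kolmogorov's
criterion, $(X^N)$ is tight in $\mathcal C([0,T],\R^K)$. Any limit point takes values in $\Delta$,
because $\operatorname{dist}(X,\Delta)\le M\rho$.

For a polynomial $f$, It\^o's formula and \eqref{eq:char} show that
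$f(X^N_t)-\Sigma^2\int_0^t\cL f(X^N_s)\,ds$ differs from a martingale by a term whose supremum tends
to zero in $L^1$. Every limit point $\xi$ therefore solves the martingale problem for $\Sigma^2\cL$ on
polynomials, with $\xi_0=\theta_0$. Since $\cL$ does not raise degrees, it follows that
$\Ee[f(\xi_t)\mid\xi_{s'},\,s'\le s]=(e^{(t-s)\Sigma^2\cL}f)(\xi_s)$. These identities determine all
joint moments of $\xi$, hence its law. So $X^N\Rightarrow(\theta_{\Sigma^2t})_{t\le T}$.

\medskip\noindent\textbf{Conclusion.}
On $\Gamma_\delta$ we have $\|u-X(u)\otimes\tilde h\|\le M\rho$. By \eqref{eq:confined}, $\bar U$
converges in law to $(\theta_{\Sigma^2t}\otimes\tilde h)$ in $\mathcal C([0,T],\R^{E\times K})$, for
every $T$. Finally, for large $N$ and all $t\ge\varepsilon$, we have
$U^N_{Nt/\Sigma^2}=\bar U_{t/\Sigma^2-s_N/N}$. The shift $s_N/N$ tends to zero and the limit has
continuous paths, so the theorem follows.
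\end{proof}

\subsection{Corrected frequencies}\label{sec:freq}

\begin{proof}[Proof of Lemma~\ref{lem:freq}]
Let $B$ be the Jacobian matrix of $v\mapsto F(v)^*h$ at $\tilde h$. Since $e^{tA}$ is bounded and
$e^{tJ}$ decays exponentially, we may define
\begin{equation}\label{eq:sylvester}
L=\int_0^\infty e^{tA^*}Be^{tJ}\,dt,\qquad\text{which satisfies}\qquad A^*L+LJ+B=0,
\end{equation}
as one sees by integrating the derivative of the integrand. Set
\[
g(v)=h+Ly,\qquad\qquad X^k(u)=\frac{\la g(v),u^k\ra}{\la g(v),v\ra}.
\]
The denominator equals $1$ on $\Gamma$, so it is at least $1/2$ on $\Gamma_\delta$ for small $\delta$.
Clearly $X(\theta\otimes\tilde h)=\theta$.

\medskip\noindent\textbf{The fast drift.}
We have $\cA\la g(v),u^k\ra=\la R(v),u^k\ra$, where, by Taylor's formula, $A^*h=0$ and
\eqref{eq:sylvester},
\[
R(v):=F(v)^*g(v)+Lb(v)=(B+A^*L+LJ)y+O(\|y\|^2)=O(\rho^2).
\]
Summing over $k$ gives $\cA\la g(v),v\ra=\la R(v),v\ra$. The quotient rule then yields
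\[
\cA X^k=\frac{\la R(v),\,u^k-X^kv\ra}{\la g(v),v\ra}.
\]
The smooth function $u^k-X^kv$ vanishes on $\Gamma$, so it is $O(\rho)$. Hence $\cA X^k=O(\rho^3)$.

\medskip\noindent\textbf{The noise.}
Fix $\theta\in\Delta$ and $k\in[K]$, and put $G(v)=g(v)/\la g(v),v\ra$. For every $u\in\Gamma_\delta$,
\[
X^k(u)-\theta^k=\Big\la G(v),\ \sum_j(\delta_{jk}-\theta^k)u^j\Big\ra .
\]
At $u=\theta\otimes\tilde h$, the sum on the right vanishes and $G(v)=h$. By the product rule, at this
point,
\[
\nabla_jX^k=(\delta_{jk}-\theta^k)\,h,\qquad
\nabla_j^2X^k=(\delta_{jk}-\theta^k)\big(DG(\tilde h)+DG(\tilde h)^*\big),
\]
while $C(v)u^j=\theta^jC(\tilde h)\tilde h$. Therefore $\cD X^k$ is a multiple of
$\sum_j\theta^j(\delta_{jk}-\theta^k)=0$, and
\[
\Cov(X^k,X^l)=\Sigma^2\sum_j\theta^j(\delta_{jk}-\theta^k)(\delta_{jl}-\theta^l)
=\Sigma^2\theta^k(\delta_{kl}-\theta^l).\qedhere
\]
\end{proof}

\subsection{Stability}\label{sec:lyap}

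\begin{proof}[Proof of Lemma~\ref{lem:lyap}]
Write $u^k=m^k\tilde h+z^k$, with $m^k=\la h,u^k\ra$ and $z^k=(I-P)u^k$. Let $z=(z^1,\dots,z^K)$ and
$w=(y,z)$. We first check that
\begin{equation}\label{eq:equiv}
c\rho\le\|w\|\le M\rho\qquad\text{at admissible states of }\Gamma_\delta .
\end{equation}
The upper bound holds because $w$ is affine in $u$ and vanishes on $\Gamma$. For the lower bound,
admissibility gives
\[
0\le\la h,(C(v)u^k)h\ra=m^k\,\la h,(C(v)\tilde h)h\ra+O(\|w\|).
\]
The coefficient of $m^k$ is at least $\Sigma^2/2$ for small $\delta$, so $m^k\ge-M\|w\|$. As also
$\sum_km^k=1+\la h,y\ra$, the vector $m$ lies within $M\|w\|$ of $\Delta$. This proves
\eqref{eq:equiv}.

Next, $PA=AP=0$, so that on $\Gamma_1$
\[
\cA y=Jy+O(\|y\|^2),\qquad \cA z^k=Az^k+(I-P)(F(v)-A)u^k=Az^k+O(\|y\|).
\]
For $\kappa>0$, let
\[
Q=\int_0^\infty\Big(\kappa\|e^{tJ}y\|^2+\sum_k\|e^{tA}z^k\|^2\Big)\,dt .
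\]
The integral converges by Assumption~\ref{A:eq} and \eqref{eq:PF}, since $Pz^k=0$. It is a positive
definite quadratic form in $w$, and its derivative in the direction $(Jy,Az^1,\dots,Az^K)$ is
$-\kappa\|y\|^2-\|z\|^2$. Hence there is a constant $M_0$, independent of $\kappa$ and of
$\delta\le1$, such that on $\Gamma_\delta$
\[
\cA Q\le-\kappa(1-M_0\delta)\|y\|^2-\|z\|^2+M_0\|y\|\,\|z\| .
\]
Taking $M_0\delta\le1/2$ and $\kappa=1+M_0^2$, we get $\cA Q\le-\frac12\|w\|^2$.

Now let $\Lambda=Q^{3/2}$. This function is $\mathcal C^2$, it is comparable to $\|w\|^3$, and its
second derivatives are $O(\|w\|)$. Thus $\cA\Lambda\le-c\|w\|^3$ and $|\cD\Lambda|\le M\|w\|$ on
$\Gamma_\delta$. By Young's inequality,
\[
\cG_N\Lambda\le-cN\|w\|^3+M\|w\|\le-\frac c2N\|w\|^3+M'N^{-1/2}
\]
for some constant $M'$, and \eqref{eq:equiv} completes the proof.
\end{proof}

\subsection{Initial condition}\label{sec:initial}

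\begin{proof}[Proof of Lemma~\ref{lem:initial}]
The sum $v_t$ solves $\dot v=b(v)$ with $v_0\in\cB$. By Assumption~\ref{A:eq} and linearised
stability, it converges to $\tilde h$ exponentially fast. By the sign condition in
Assumption~\ref{A:reg}, the flow \eqref{eq:ode} preserves the non-negative orthant, so
$0\le u^k_t\le v_t$ entrywise. Consequently $q^k_t=(F(v_t)-A)u^k_t$ is integrable on $[0,\infty)$.
By \eqref{eq:PF} and dominated convergence,
\[
u^k_t=e^{tA}U^k_0+\int_0^te^{(t-s)A}q^k_s\,ds\ \xrightarrow[t\to\infty]{}\
P\Big(U_0^k+\int_0^\infty q^k_s\,ds\Big)=:\pi^k .
\]
The vectors $\pi^k$ are non-negative multiples of $\tilde h$ with sum $\tilde h$. That is,
$\pi\in\Gamma$.

Fix an integer $n$, and let $\zeta$ be the first time at which $\|U^N_t-u_t\|=1$. Up to time
$n\wedge\zeta$, the process stays in a fixed compact set, on which the drift is Lipschitz and the
martingale part of \eqref{eq:sde} has bracket density $O(1/N)$. The inequalities of Doob and
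Gr\"onwall give $\Ee\sup_{t\le n\wedge\zeta}\|U^N_t-u_t\|^2\le M_n/N$ for some constant $M_n$. Hence
$\P(\zeta\le n)\to0$ and $U^N_n\to u_n$ in probability. Choose an increasing sequence $N_n\ge n^2$ such
that $\P(\|U^N_n-u_n\|>1/n)\le1/n$ for all $N\ge N_n$, and put $s_N=n$ for $N_n\le N<N_{n+1}$. Then
$s_N\le\sqrt N$ and $U^N_{s_N}\to\pi$ in probability.
\end{proof}

\end{document}
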